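# A short proof of the interpolation theorem for distance-weighted Sobolev spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acosta, Drelichman and Durán showed that, on any bounded domain, real interpolation between $L^p(d^{\alpha p})$ and $W^{1,p}(d^{\alpha p},d^{(\alpha+1)p})$ gives a weighted fractional Sobolev space. Here $d$ is the distance to the boundary. We give a short, self-contained proof. The difficult embedding follows from one pointwise inequality for the mollification of $f$ at radius $t\,d(x)$. The proof uses no Whitney decomposition, partition of unity, or earlier interpolation theorem. It also determines the $K$-functional at each $t$, and the dependence of the interpolation norm on $s$, up to constants independent of the domain.

## 1. The theorem

Let $\Omega\subsetneq\mathbb R^n$ be a nonempty open set, and let $1\le p<\infty$, $\alpha\ge0$ and $0<s<1$. Put

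$$
d(x)=\operatorname{dist}(x,\partial\Omega),\qquad \delta(x,y)=\min\{d(x),d(y)\},\qquad d\mu(x)=d(x)^{\alpha p}\,dx .
$$

We write $\|\cdot\|$ for the norm of $L^p(\Omega,\mu)$. Constants $C$, and those implicit in $\approx$, depend only on $n$, $p$ and $\alpha$.

The spaces to be interpolated are $X=L^p(\Omega,d^{\alpha p})=L^p(\Omega,\mu)$ and

$$
Y=W^{1,p}(\Omega,d^{\alpha p},d^{(\alpha+1)p})=\{h\in W^{1,1}_{\rm loc}(\Omega):\ \|h\|_Y:=\|h\|+\|d\,\nabla h\|<\infty\}.
$$

For $f\in X$ let

$$
K(t,f)=\inf_{h\in Y}\big(\|f-h\|+t\|h\|_Y\big),\qquad 
\|f\|_{s,p}^p=\int_0^\infty t^{-sp}K(t,f)^p\,\frac{dt}{t}.
$$

The real interpolation space $(X,Y)_{s,p}$ consists of the $f\in X$ with $\|f\|_{s,p}<\infty$. Define also

$$
[f]_{\rm loc}^p=\int_\Omega\int_{|x-y|<d(x)/2}\frac{|f(x)-f(y)|^p}{|x-y|^{n+sp}}\,d(x)^{(\alpha+s)p}\,dy\,dx,
$$

$$
[f]_{\rm full}^p=\int_\Omega\int_\Omega\frac{|f(x)-f(y)|^p}{|x-y|^{n+sp}}\,\delta(x,y)^{(\alpha+s)p}\,dy\,dx .
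$$

The spaces $\widetilde W^{s,p}(\Omega,d^{\alpha p},d^{(\alpha+s)p})$ and $W^{s,p}(\Omega,d^{\alpha p},\delta^{(\alpha+s)p})$ are defined by the norms $\|f\|+[f]_{\rm loc}$ and $\|f\|+[f]_{\rm full}$, respectively.

**Theorem.** *For every $f\in X$,*

$$
\|f\|_{s,p}^p\ \approx\ \frac{\|f\|^p}{s(1-s)}+[f]_{\rm loc}^p\ \approx\ \frac{\|f\|^p}{s(1-s)}+[f]_{\rm full}^p . \tag{1}
$$

*In particular, with equivalence of norms,*

$$
(X,Y)_{s,p}=\widetilde W^{s,p}(\Omega,d^{\alpha p},d^{(\alpha+s)p})=W^{s,p}(\Omega,d^{\alpha p},\delta^{(\alpha+s)p}). \tag{2}
$$

We deduce this from a formula for $K$. For $0<t\le\frac12$ define the seminorm $\omega(t,\cdot)$ by

$$
\begin{aligned}
\omega(t,f)^p&=\int_\Omega\int_{|z|<1}|f(x+td(x)z)-f(x)|^p\,dz\,d\mu(x)\\
&=\int_\Omega\frac1{(td(x))^n}\int_{|y-x|<td(x)}|f(y)-f(x)|^p\,dy\,d\mu(x).
\end{aligned}
$$

**Proposition.** *For $f\in X$ and $0<t\le\frac12$,*

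$$
K(t,f)\approx\omega(t,f)+t\|f\|.
$$

## 2. Previous work and what is new

For bounded domains, (2) is the main theorem of Acosta, Drelichman and Durán [1, Theorem 1.1]. Their proof of $(X,Y)_{s,p}\subset\widetilde W^{s,p}$ uses a Lipschitz change of variables with a Jacobian estimate, and a density theorem for $Y$.

Most of their work goes into the converse embedding. For each $t$ they refine a Whitney decomposition, take a doubly mollified average of $f$ on each small cube, and glue these averages with a partition of unity. They represent the error as a sum of three triple integrals, which involve a second scale parameter. These are estimated by two applications of Hölder's inequality, with an auxiliary exponent.

Drelichman [5] noted that the argument applies to every domain other than $\mathbb R^n$, and for $p=1$ she extended (2) to include an $A_1$ weight. Adapting ideas of Gogatishvili, Koskela and Shanmugalingam [6], she used the modulus $\omega$ with $p=1$ and proved $\omega\le CK$ for small $t$. For the converse she used the Whitney construction and the error estimate of [1]. Related weighted scales were interpolated earlier by Triebel [9, Chapter 3], Lototsky [7] and Pyatkov [8].

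**The new part of this paper is the proof of the difficult embedding.** Step 2 below replaces the whole Whitney construction and its error analysis by the pointwise inequality (8). That inequality follows from one differentiation under the integral sign, and involves neither $p$, $s$ nor $\alpha$. For the other embedding we need neither the Jacobian estimate nor the density theorem. As by-products we obtain the two-sided formula in the Proposition and the uniformity in $s$ in (1), which are not given in [1] or [5].

The tools are classical. Comparing $K$ with a modulus of smoothness by averaging is the standard method on $\mathbb R^n$; see [2, Chapter 5]. Moduli with a position-dependent step are familiar from Ditzian and Totik [4], and mollifiers with a position-dependent radius from Burenkov [3]. Step 1 combines the Tonelli argument of [5] with integration along segments as in [1]. Step 4 is the elementary tail estimate of [1], which we reprove.

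## 3. Proof

Since $d$ is $1$-Lipschitz,

$$
\tfrac12 d(x)\le d(y)\le\tfrac32 d(x)\qquad\text{whenever } x\in\Omega,\ |x-y|\le\tfrac12 d(x). \tag{3}
$$

The triangle inequality and the choice $h=0$ give

$$
\min\{1,t\}\,\|f\|\le K(t,f)\le\|f\|\qquad(t>0). \tag{4}
$$

In Steps 1 and 2 we fix $0<t\le\frac12$.

### Step 1. The lower bound for $K$

If $|x-y|<td(x)$, then (3) gives $d(x)\approx d(y)$ and $x\in B(y,2td(y))$. So for $g\in X$, Tonelli's theorem yields

$$
\begin{aligned}
\int_\Omega\int_{|z|<1}|g(x+td(x)z)|^p\,dz\,d\mu(x)
&=\int_\Omega|g(y)|^p\int_{\{x\in\Omega:\ |x-y|<td(x)\}}\frac{d(x)^{\alpha p}}{(td(x))^n}\,dx\,dy\\
&\le C\int_\Omega|g(y)|^p\,d(y)^{\alpha p}\,\frac{|B(y,2td(y))|}{(td(y))^n}\,dy\\
&\le C\|g\|^p .
\end{aligned}\tag{5}
$$

In particular,

$$
\omega(t,g)\le C\|g\|. \tag{6}
$$

Now let $h\in Y$. For almost every $(x,v)$ with $x\in\Omega$ and $|v|<d(x)$,

$$
h(x+v)-h(x)=\int_0^1\nabla h(x+\theta v)\cdot v\,d\theta .
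$$

(For fixed $v$, this holds locally for the ordinary mollifications of $h$, and both sides converge in $L^1_{\rm loc}(\{d>|v|\})$. Then apply Fubini's theorem.)

Take $v=td(x)z$ with $|z|<1$, and set $G=d\,|\nabla h|$. By (3) and Jensen's inequality,

$$
|h(x+td(x)z)-h(x)|^p\le(2t)^p\int_0^1G(x+\theta td(x)z)^p\,d\theta .
$$

Integrate against $dz\,d\mu(x)$, and apply (5) to $G$ with $\theta t$ in place of $t$. This gives $\omega(t,h)\le Ct\|d\,\nabla h\|$. Hence

$$
\omega(t,f)\le\omega(t,f-h)+\omega(t,h)\le C\big(\|f-h\|+t\|h\|_Y\big).
$$

Taking the infimum over $h$ and using (4), we obtain $\omega(t,f)+t\|f\|\le CK(t,f)$.

### Step 2. The upper bound for $K$

Fix $\varphi\in C_c^\infty(B(0,1))$ with $\int\varphi=1$. Since $f\in X\subset L^1_{\rm loc}(\Omega)$, the function

$$
u(x,r)=\int_\Omega r^{-n}\varphi\Big(\frac{x-y}{r}\Big)f(y)\,dy
$$

is smooth on the open set $\{(x,r):x\in\Omega,\ 0<r<d(x)\}$. Let $D$ denote the gradient in $(x,r)$.

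The kernel $r^{-n}\varphi((x-y)/r)$ is supported where $|x-y|<r$. It is bounded by $Cr^{-n}$, and its gradient in $(x,r)$ is bounded by $Cr^{-n-1}$. Replacing $f$ by $f-c$, for a constant $c$, replaces $u$ by $u-c$ and leaves $Du$ unchanged. Therefore

$$
|u(x,r)-c|+r\,|Du(x,r)|\le\frac{C}{r^n}\int_{|y-x|<r}|f(y)-c|\,dy \tag{7}
$$

for every such $(x,r)$ and every $c$.

Define

$$
h(x)=u\big(x,td(x)\big).
$$

The map $x\mapsto(x,td(x))$ is $2$-Lipschitz. So $h$ is locally Lipschitz, and $|\nabla h(x)|\le2|Du(x,td(x))|$ almost everywhere. At each point $x$, use (7) with $r=td(x)$ and $c=f(x)$. For almost every $x$ this gives

$$
|f(x)-h(x)|+t\,d(x)|\nabla h(x)|\ \le\ \frac{C}{(td(x))^n}\int_{|y-x|<td(x)}|f(y)-f(x)|\,dy . \tag{8}
$$

Take $L^p(\mu)$ norms and apply Jensen's inequality on the right:

$$
\|f-h\|+t\|d\,\nabla h\|\le C\omega(t,f).
$$

The right side is finite by (6). Since also $t\|h\|\le t\|f\|+\|f-h\|$, we conclude that $h\in Y$ and $K(t,f)\le C\omega(t,f)+t\|f\|$. This proves the Proposition. $\square$

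### Step 3. Integration in $t$

Use the Proposition for $t\le\frac12$ and (4) for $t>\frac12$. Since

$$
\int_0^\infty t^{-sp}\min\{1,t\}^p\,\frac{dt}t=\frac1{p\,s(1-s)},
$$

we get

$$
\|f\|_{s,p}^p\approx\frac{\|f\|^p}{s(1-s)}+\int_0^{1/2}t^{-sp}\omega(t,f)^p\,\frac{dt}t . \tag{9}
$$

For $0<\rho<\frac12$ we have

$$
\rho^{-n-sp}=(n+sp)\int_\rho^{1/2}t^{-n-sp}\,\frac{dt}t+2^{n+sp}.
$$

Put $\rho=|x-y|/d(x)$ and multiply by $|f(x)-f(y)|^p\,d(x)^{-n}$. Integrating against $dy\,d\mu(x)$ over $\{\rho<\frac12\}$ and using Tonelli's theorem gives the identity

$$
[f]_{\rm loc}^p=(n+sp)\int_0^{1/2}t^{-sp}\omega(t,f)^p\,\frac{dt}t+2^{sp}\,\omega(\tfrac12,f)^p .
$$

The last term is at most $C\|f\|^p$ by (6). Comparison with (9) proves the first equivalence in (1).

### Step 4. Distant pairs

By (3), the pairs with $|x-y|<d(x)/2$ contribute to $[f]_{\rm full}^p$ an amount comparable to $[f]_{\rm loc}^p$.

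Every other pair satisfies $d(x)\le2|x-y|$, and hence $d(y)\le3|x-y|$. It therefore lies in the symmetric set

$$
F=\big\{(x,y)\in\Omega\times\Omega:\ \max\{d(x),d(y)\}\le3|x-y|\big\}.
$$

Use $|f(x)-f(y)|^p\le2^{p-1}(|f(x)|^p+|f(y)|^p)$, then symmetry, then $\delta(x,y)\le d(x)$. The contribution of $F$ is at most

$$
2^p\int_\Omega|f(x)|^p\,d(x)^{(\alpha+s)p}\int_{|x-y|\ge d(x)/3}\frac{dy}{|x-y|^{n+sp}}\,dx\ \le\ \frac Cs\,\|f\|^p .
$$

This proves the second equivalence in (1), and with it the Theorem. $\blacksquare$

## 4. Two further consequences

Neither of the following is needed for the Theorem.

**Other second indices.** Let $1\le q\le\infty$. By the Proposition and (4), the norm of $(X,Y)_{s,q}$ is equivalent to

$$
\|f\|+\big\|t^{-s}\omega(t,f)\big\|_{L^q((0,1/2),\,dt/t)},
$$

with constants that now also depend on $s$ and $q$.

**$A_1$ weights.** Let $w>0$ be locally integrable on $\mathbb R^n$, and suppose that

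$$
\int_{B(y,r)}w\le A\,|B(y,r)|\,w(y)\qquad\text{for almost every }y\text{ and all }r>0. \tag{10}
$$

Insert the factor $w(x)$ into $d\mu(x)$ and into the integrals defining $[f]^p_{\rm loc}$ and $[f]^p_{\rm full}$. Then the Theorem and the Proposition remain true for all $1\le p<\infty$, with constants depending also on $A$. For $p=1$ this recovers the interpolation theorem of [5].

The weight affects the proof in only three places.

1. By (10), $w$ is essentially bounded away from zero on bounded sets. So $X\subset L^1_{\rm loc}(\Omega)$, as Step 2 requires.

2. In (5), the volume $|B(y,2td(y))|$ is replaced by $\int_{B(y,2td(y))}w$, which is at most $A\,|B(y,2td(y))|\,w(y)$.

3. In Step 4 the term with $|f(x)|^p$ is estimated as before. For the term with $|f(y)|^p$, use $\delta(x,y)\le d(y)$ and, with $R=d(y)/3$,

$$
\int_{|x-y|\ge R}\frac{w(x)\,dx}{|x-y|^{n+sp}}\le\sum_{k\ge0}(2^kR)^{-n-sp}\int_{B(y,2^{k+1}R)}w\le\frac{CA}{s}\,R^{-sp}\,w(y).
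$$
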